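\documentclass{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}

\title{\sc A conjugacy class times its inverse:\\ a short proof of non-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beltr\'an, Felipe and Melchor showed that a finite non-abelian simple group has no
conjugacy classes $K\neq 1$ and $D$ with $KK^{-1}=1\cup D\cup D^{-1}$. We give a
shorter proof. For $K=x^G$, the hypothesis would force $|K|-1$ to divide
$\chi(1)^2-|\chi(x)|^2$ for every irreducible character $\chi$, and one character of
each simple group then yields a contradiction. The proof still uses the
classification, but it needs no ${\rm Z}^*$-type theorem and no computer calculation.
\end{abstract}

\bigskip

\section{Introduction}

In a finite non-abelian simple group, a product of two non-trivial conjugacy classes
is expected to contain several classes. The best known statement of this kind is the
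conjecture of Z. Arad and M. Herzog (\cite{AH}) that such a product is never a single
class. When the factors are a class $K$ and its inverse, the product contains the
identity and is closed under inversion, so the smallest shape it can take is
$1\cup D\cup D^{-1}$. A. Beltr\'an, M.J. Felipe and C. Melchor ruled out this shape in
\cite{BFM}, and the purpose of this note is to simplify the proof of their result.\\

\textbf{Theorem A.} {\it No finite non-abelian simple group has conjugacy classes
$K\neq 1$ and $D$ such that $KK^{-1}=1\cup D\cup D^{-1}$. The possibility $D=D^{-1}$
is included.}\\

The proof in \cite{BFM} runs through the Classification of the Finite Simple Groups
(CFSG) and needs a separate tool for each family. The alternating groups are treated
with a theorem on class products in $S_n$ (\cite{AV}). The groups of Lie type are
treated with the Steinberg character and an extension, proved in \cite{BFM}, of the
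${\rm Z}_p^*$-theorem (\cite{GR}), which for odd $p$ is itself a consequence of the
CFSG. The sporadic groups are checked with {\sf GAP}. More recently, H.P. Tong-Viet
(\cite{TV}) obtained the stronger conclusion that $\langle K\rangle$ is solvable in
any finite group satisfying the hypothesis. His argument also uses the CFSG, the
${\rm Z}_p^*$-theorem and {\sf GAP}, together with characters of defect zero provided
by Deligne--Lusztig theory. We do not reprove his result.\\

Our starting point is that in a simple group $D$ would have to be real. The following
statement then applies to all three families. Divisibility is understood in the ring
of algebraic integers.\\

\textbf{Theorem B.} {\it Let $K=x^G$ and $D=d^G$ be conjugacy classes of a finite group
$G$ with $KK^{-1}=1\cup D$. If $\chi\in{\rm Irr}(G)$ and $|\chi(x)|<\chi(1)$, then
\begin{equation}\label{id}
\chi(1)^2-|\chi(x)|^2=(|K|-1)\bigl(|\chi(x)|^2-\chi(1)\chi(d)\bigr).
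\end{equation}
Consequently, $|K|-1$ divides $\chi(1)^2-|\chi(x)|^2$, and $|K|-1\leq\chi(1)^2$.}\\

Eq.(\ref{id}) is a rearrangement of the formula in Theorem B of \cite{BFM}, and we
prove it directly. What we add are its two consequences, in which $D$ no longer
appears. The inequality excludes $A_n$ for $n\geq 9$ and all but five classes of the
sporadic groups, and the divisibility excludes those five. For groups of Lie type we
keep from \cite{BFM} the idea of combining the Steinberg character with Burnside's
lemma. The ${\rm Z}_p^*$-theorem is replaced there by a commutator argument in
parabolic subgroups; its first step, placing $x$ in the center of a Sylow subgroup,
also occurs in \cite{TV}. We have not removed the CFSG. Besides the list of simple
groups, we use the three textbook lemmas below and some entries of the {\sc Atlas}
(\cite{Atlas}), which are displayed in the proof.

\section{Preliminary results and proof of Theorem B}

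All groups are finite, and $[x,g]=x^{-1}x^g$. We first recall Burnside's lemma.\\

\textbf{Lemma 2.1} (Theorem 3.9 of \cite{Isaacs}) {\it In a non-abelian simple group,
no non-trivial conjugacy class has prime power size.}\\

We do not count the Tits group ${}^2F_4(2)'$ among the simple groups of Lie type. The
groups ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded as ${\rm PSL}_2(9)$,
${\rm PSU}_3(3)$ and ${\rm PSL}_2(8)$, respectively.\\

\textbf{Lemma 2.2} (Theorem 6.5.9 of \cite{Carter}) {\it A simple group $G$ of Lie type
in characteristic $p$ has an irreducible character $\psi$, the Steinberg character,
with $\psi(g)=\pm|{\bf C}_G(g)|_p$ if $g$ is $p$-regular and $\psi(g)=0$ otherwise.}\\

\textbf{Lemma 2.3} (Section 2.6 and Corollary 3.1.4 of \cite{GLS}; Sections 3.3, 3.6,
4.2 and 4.5 of \cite{Wilson}) {\it Let $G$ be a simple group of Lie type in
characteristic $p$, let $U\in{\rm Syl}_p(G)$ and let $B={\bf N}_G(U)$.
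\begin{enumerate}
\item Every proper parabolic subgroup $P\geq B$ satisfies
${\bf C}_G({\bf O}_p(P))\leq{\bf O}_p(P)\leq U$.
\item If the $BN$-pair of $G$ has rank at least $2$, then these subgroups $P$
generate $G$.
\item If it has rank $1$, then $B$ centralizes no non-trivial element of ${\bf Z}(U)$.
\end{enumerate}}

For the last assertion, recall that the groups of rank $1$ are ${\rm PSL}_2(q)$
($q\geq4$), ${\rm PSU}_3(q)$ ($q\geq3$), ${}^2B_2(q)$ ($q\geq8$) and ${}^2G_2(q)$
($q\geq27$). In each of them ${\bf Z}(U)$ is the additive group of $\mathbb{F}_q$. The
group $B$ induces on it the multiplications by all non-zero squares in the first
family, and by all non-zero scalars in the other three.\\

{\it Proof of Theorem B.} Put $k=|K|$, and let $\rho$ be a representation affording
$\chi$. By Schur's lemma, $\sum_{y\in K}\rho(y)$ is the scalar $k\chi(x)/\chi(1)$.
Multiply by $\rho(x^{-1})$ and take traces. As $K^{-1}K=KK^{-1}$, we have
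$x^{-1}y\in D$ for each of the $k-1$ elements $y\neq x$ of $K$. Hence
$$\frac{k|\chi(x)|^2}{\chi(1)}=\sum_{y\in K}\chi(x^{-1}y)=\chi(1)+(k-1)\chi(d),$$
which rearranges to Eq.(\ref{id}). The left side of Eq.(\ref{id}) is not zero, so
$k>1$ and
$$\alpha=\frac{\chi(1)^2-|\chi(x)|^2}{k-1}$$
is a non-zero algebraic integer. Each Galois conjugate of $\alpha$ is obtained by
replacing $\chi(x)$ with a Galois conjugate, which is again a sum of $\chi(1)$ roots
of unity. Thus all conjugates of $\alpha$ lie in the interval $[0,\chi(1)^2/(k-1)]$.
Their product is a non-zero integer, and therefore $\chi(1)^2/(k-1)\geq1$. $\Box$

\section{Proof of Theorem A}

The next observation reduces Theorem A to the situation of Theorem B.\\

\textbf{Lemma 3.1.} {\it Let $G$ be a non-abelian simple group with conjugacy classes
$K\neq1$ and $D$ such that $KK^{-1}=1\cup D\cup D^{-1}$. Then $D=D^{-1}$.}\\

{\it Proof.} Let $x\in K$. The group $G$ has even order, so it is generated by its
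involutions, and some involution $t$ does not commute with $x$. Then $[x,t]=t^xt$ lies
in $D\cup D^{-1}$ and is inverted by $t$. $\Box$\\

{\it Proof of Theorem A.} Assume that $G$, $K=x^G$ and $D=d^G$ form a counterexample,
and put $k=|K|$. Then $k>2$, and $KK^{-1}=1\cup D$ by Lemma 3.1. Since $G$ is
non-abelian simple, $|\chi(x)|<\chi(1)$ for every non-principal
$\chi\in{\rm Irr}(G)$, so Theorem B applies to all these characters. The groups $A_5$,
$A_6$ and $A_8$ are of Lie type, so by the CFSG the following three cases are
exhaustive.\\

{\it Case 1.} $G=A_n$ with $n\geq9$.\\

As $G$ has an irreducible character of degree $n-1$, Theorem B gives
$k\leq(n-1)^2+1<n(n-1)$. Let $s\geq3$ be the number of points moved by $x$. If
$s\leq n-3$, then every $s$-subset is the support of a conjugate of $x$, and so
$$k\geq\binom{n}{s}\geq\binom{n}{3}\geq n(n-1),$$
a contradiction. Hence $s\geq7$. A cycle of length $l\geq2$ contains
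$\lfloor l/2\rfloor\geq l/3$ disjoint pairs of consecutive points, so there are six
distinct points $a_i,b_i$ ($i=1,2,3$) such that $x$ maps $a_i$ to $b_i$. By
$6$-transitivity, conjugates of $x$ map $(a_1,a_2,a_3)$ to every ordered triple of
distinct points among the other $n-3$. Thus $k\geq(n-3)(n-4)(n-5)\geq n(n-1)$, again a
contradiction.\\

{\it Case 2.} $G$ is of Lie type in characteristic $p$. We apply Theorem B to the
Steinberg character $\psi$.\\

{\it Case 2.1.} $x$ is $p$-regular. Write $k=ab$ with $a=k_p$. Then $k-1$ divides
$$\psi(1)^2-\psi(x)^2=|{\bf C}_G(x)|_p^2\,(a^2-1).$$
This number is not zero, so $a>1$, and $b>1$ by Lemma 2.1. Since $p$ divides $k$, it
follows that $ab-1$ divides $a^2-1$. Hence $ab-1$ also divides
$(a^2b^2-1)-b^2(a^2-1)=b^2-1$. These two divisibilities give $b\leq a$ and $a\leq b$,
which is impossible for coprime integers greater than $1$.\\

{\it Case 2.2.} $x$ is $p$-singular. Now $\psi(x)=0$, and Eq.(\ref{id}) becomes
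$$|G|_p=-(k-1)\psi(d).$$
So $d$ is $p$-regular, and $k-1>1$ is a power of $p$. In particular $p$ does not divide
$k$, and $x$ centralizes some $U\in{\rm Syl}_p(G)$. Let $P$ be any proper parabolic
subgroup containing $B={\bf N}_G(U)$. By Lemma 2.3(1), $x\in{\bf O}_p(P)$. Therefore,
for every $g\in P$,
$$[x,g]\in{\bf O}_p(P)\cap(1\cup D)=1.$$
Thus $x$ centralizes every such $P$. In rank at least $2$ this gives
$x\in{\bf Z}(G)=1$, by Lemma 2.3(2). In rank $1$, taking $P=B$ contradicts
Lemma 2.3(3).\\

{\it Case 3.} $G$ is a sporadic group, $A_7$ or the Tits group.\\

Let $\chi$ be a non-principal irreducible character of least degree, namely $\chi_2$
in \cite{Atlas}. The following table, taken from \cite{Atlas}, gives $\chi(1)$ and the
least size $c$ of a non-trivial class. For the four starred groups, $c$ is the least
size once the five classes in the second table are left out.

\begin{center}\small
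\begin{tabular}{lrr|lrr|lrr}
$G$ & $\chi(1)$ & $c$ & $G$ & $\chi(1)$ & $c$ & $G$ & $\chi(1)$ & $c$\\ \hline
$A_7$ & 6 & 70 & $McL$ & 22 & 22275 & $Ly$ & 2480 & 19212250\\
${}^2F_4(2)'$ & 26 & 1755 & $Suz$ & 143 & 45760 & $Ru$ & 378 & 593775\\
$M_{11}$ & 10 & 165 & $Co_1$ & 276 & 3091200 & $Fi_{24}'$ & 8671 & 4860485028\\
$M_{12}$ & 11 & 396 & $Co_2$ & 23 & 56925 & $\mathbb{B}$ & 4371 & 13571955000\\
$M_{22}$ & 21 & 1155 & $Co_3$ & 23 & 170775 & $\mathbb{M}$ & 196883 & $>10^{19}$\\
$M_{23}$ & 22 & 3795 & $He$ & 51 & 24990 & $J_1^{\,*}$ & 56 & 5852\\
$M_{24}$ & 23 & 11385 & $HN$ & 133 & 1539000 & $Fi_{22}^{\,*}$ & 78 & 1216215\\
$J_2$ & 14 & 315 & $Th$ & 248 & 976841775 & $Fi_{23}^{\,*}$ & 782 & 55582605\\
$J_3$ & 85 & 26163 & $J_4$ & 1333 & 3980549947 & $O'N^{*}$ & 10944 & 142227008\\
$HS$ & 22 & 5775 & & & & & &
\end{tabular}
\end{center}

In every entry $c-1>\chi(1)^2$. By the inequality in Theorem B, $K$ must therefore be
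one of the five omitted classes.

\begin{center}\small
\begin{tabular}{llrrr}
$G$ & $K$ & $\chi(x)$ & $k-1$ & $\chi(1)^2-\chi(x)^2$\\ \hline
$J_1$ & $2A$ & 0 & 1462 & 3136\\
$Fi_{22}$ & $2A$ & $-34$ & 3509 & 4928\\
$Fi_{23}$ & $2A$ & 78 & 31670 & 605440\\
$O'N$ & $2A$ & 64 & 2857238 & 119767040\\
$O'N$ & $4A$ & 64 & 5714477 & 119767040
\end{tabular}
\end{center}

In none of these rows does $k-1$ divide the last entry. This contradicts Theorem B and
completes the proof. $\Box$

\section{Examples}

Two groups from Section 5 of \cite{BFM} show the limits of Theorem B.\\

{\bf Example 4.1.} In ${\rm SL}_2(3)$, a class $K=x^G$ of elements of order $3$ has size
$4$, and $KK^{-1}=1\cup D$ with $D$ the class of elements of order $4$. An irreducible
character $\chi$ of degree $2$ has $|\chi(x)|=1$. So $|K|-1$ can be equal to
$\chi(1)^2-|\chi(x)|^2$.\\

{\bf Example 4.2.} In the non-abelian group of order $21$, a class $K=x^G$ of elements
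of order $3$ has size $7$, and $KK^{-1}=1\cup D\cup D^{-1}$ with $D$ non-real. An
irreducible character of degree $3$ vanishes at $x$, and $6$ does not divide $9$. So the
divisibility can fail when $D$ is not real, which explains the role of Lemma 3.1.

\end{document}
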